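# Proof of a transition in the learnability of global charges from local measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** An eavesdropper who sees local charge measurements in a $U(1)$-symmetric random circuit is believed to face a phase transition in her ability to infer the total charge. The evidence for its low-rate side has come from numerics and replica field theory. We prove that this phase exists in one dimension. At every sufficiently small measurement rate $p$, the records of two neighboring charge sectors on $L$ qubits have fidelity at least $e^{-p^{1/3}t/L}-o(1)$ at times $t\propto L$. The optimal learning time is therefore of order $L$ at small $p$, compared with $O(\log L)$ for $p>1/2$. The bound holds for every classifier, even one that knows the hopping probability of each gate.

**Introduction.** Monitoring a system with a conserved charge gradually reveals the value of that charge. This process is predicted to undergo a charge-sharpening transition [1,2]. Barratt *et al.* [3] recast it as a classification task for an eavesdropper, Eve, who does not know the gates. They identified her optimal classifier and estimated its threshold as $p_{\rm success}\simeq0.2$, using chains of up to 20 qubits. Learnability has since been studied experimentally [4], with noise or weak measurements [5,6], in classical dynamics [7–9], and for non-Abelian charges [10].

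Success at large $p$ follows from percolation [3]. Failure at small $p$ is harder to establish: every classifier must be excluded, and the relevant "fuzzy" phase is critical, of Kosterlitz–Thouless type [2]. To our knowledge it has not been proved at any fixed $p>0$. The closest rigorous results extend the work of Fröhlich and Spencer [11] to Gaussian heights with arbitrary shifts [12] and to symmetric height models with independent dilution [13]. Eve's posterior falls outside both settings, since it has hard, frustrated constraints with long-range correlations. Here we prove that the fuzzy phase exists and determine the scaling of its learning time.

We use the setup of Ref. [3]. An open chain of even length $L$ starts in the uniform superposition of bit strings with charge $Q_0=L/2$ or $Q_1=L/2-1$, with equal probability. Each of the $t$ time steps has two brickwork layers of Haar-random charge-conserving gates. After each layer, each local charge is measured with probability $p$.

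We take one result from Ref. [3]. Averaged over gates, the record is distributed as that of a classical exclusion process, which starts uniformly in the given sector and in which each gate swaps its two sites with probability $1/2$. Conditioned on the hopping probabilities $\gamma=|\langle01|U|10\rangle|^2$, the same holds with swap probabilities $\gamma$.

Let $P_Q$ be the law of Eve's data in sector $Q$, and let $\alpha$ be her optimal accuracy. The classical fidelity $F$ bounds it:

$$F=\sum_{\rm data}\sqrt{P_{Q_0}P_{Q_1}},\qquad \alpha\le\tfrac12\left(1+\sqrt{1-F^2}\right).\tag{1}$$

**Independent measurements estimate.** Take $t=\lfloor\tau L\rfloor$ and sum $q-\frac12$ over all outcomes $q$. Given the classical trajectory, this is a sum of independent bounded terms, with mean $2pt(Q-L/2)$ and variance $p(1-p)Lt/2$. The central limit theorem gives

$$\liminf_{L\to\infty}\alpha\ge\frac12\left(1+{\rm erf}\sqrt{\frac{p\tau}{1-p}}\right),\qquad \limsup_{L\to\infty}F\le e^{-p\tau/(1-p)}.\tag{2}$$

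This is a rigorous form of the estimate in Ref. [3]. A time of order $L/p$ always suffices.

**Optimal classifier.** Our main result is that, at small $p$, correlations in the record cannot improve this scaling with $L$.

**Theorem.** *There is $p_0>0$ such that, for all $0<p\le p_0$, all $\tau>0$ and $t=\lfloor\tau L\rfloor$,*

$$\liminf_{L\to\infty}F\ \ge\ e^{-p^{1/3}\tau}.\tag{3}$$

*This remains true if Eve knows the hopping probability of every gate.*

The full proof is in the Supplemental Material. It has three steps.

First, we give Eve additional information, until her remaining uncertainty is an integer flow on a coarse lattice. She knows its divergence and its values on a sparse set, and she must find its total flux.

Second, we use number–phase complementarity, as in security proofs for key distribution [14]. Eve cannot know the flux if a second observer can estimate the conjugate phase. An impossibility statement about all classifiers thus follows from the success of one decoder for a dual problem.

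Third, we construct that decoder. It removes vortices scale by scale, in the spirit of hierarchical error correction and synchronization [15,16]. Coarse-graining does not amplify the remaining noise in two dimensions, and the noise added by vortex removal is summable over scales.

**Success transition.** Define $p_{\rm success}$ as the infimum of the rates for which $\alpha\to1$ at $t=L$. The accuracy is nondecreasing in $p$ and $t$, because Eve can discard outcomes.

For $p>1/2$ we recall the percolation argument of Ref. [3]. Unmeasured legs form subcritical bond percolation on the square lattice of gates. They connect the first layer to the last with probability at most $Le^{-c(p)t}$ [17]. If they do not, the gates reachable from the first layer have a fully measured boundary, and the net charge crossing it is $Q$. Together with Eqs. (1) and (3), this gives

$$0<p_0\le p_{\rm success}\le\tfrac12 .\tag{4}$$

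For $p>1/2$, a time $O(\log L)$ suffices. For $p\le p_0$, the accuracy tends to $1/2$ whenever $t=o(L)$, and reaching any fixed accuracy in $(1/2,1)$ takes a time of order $L$.

**Biased classifier.** For Haar gates $\gamma$ is uniform on $[0,1]$. Its joint densities with a swap and with no swap are

$$\gamma=\min(\gamma,1-\gamma)+(2\gamma-1)_+,\qquad 1-\gamma=\min(\gamma,1-\gamma)+(1-2\gamma)_+ .$$

Each of the four terms has mass $1/4$. We may therefore give each gate two independent fair bits. A *coin* decides whether it swaps. A *mark* declares it hidden (first terms) or exposed (second terms). The values of $\gamma$ can be sampled from the marks and the exposed coins alone. We give Eve both, so the proof covers the biased and unbiased problems together.

**Discussion.** The success transition of Ref. [3] thus survives the thermodynamic limit. The proof also shows that, for independent random initial occupations, the posterior of $Q$ does not concentrate on one value at any time $t=\tau L$. This establishes the fuzzy phase of the classical model that describes sharpening at large on-site dimension [1,2].

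Our $p_0$ is far below the numerical threshold, and we do not expect the exponent $1/3$ to be optimal. We do not determine the critical behavior. We also do not treat an observer who knows all the gate phases, for whom the record is no longer that of a classical process.

---

# Supplemental Material

Throughout, $L\to\infty$ at fixed $p$ and $\tau$. The constants $C,c$ do not depend on $L$, $p$, or the scales $m,r$ introduced below.

For an integer variable $f$ and data $Z$, define

$$\mathcal A(f|Z)=\mathbb E\sum_l\sqrt{P(f=l|Z)\,P(f=l-1|Z)} .$$

By Cauchy–Schwarz, both $\mathcal A$ and $F$ can only decrease when more data are revealed.

Distances on $\mathbb Z^2$ are in the maximum norm. A finite set $S$ is *thin* if

$$\sum_{y\in S\setminus\{x\}}|x-y|^{-1/2}\le\tfrac14\quad\text{for all }x\in S.$$

In particular, its points are at least 16 apart. A random set $X$ is *$\epsilon$-sparse* if $P(S\subset X)\le\epsilon^{|S|}$ for every thin $S$. Testing only well-spread sets is a device from percolation with long-range correlations [18].

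A union of $N$ sets that are each $\epsilon$-sparse is $N\epsilon^{1/N}$-sparse, whatever their dependence. Indeed, there are $N^{|S|}$ ways to assign the points of $S$ to the sets, and some set receives at least $|S|/N$ points.

## I. Reduction to a flow problem

Following the swaps defines $L$ *wires*. Each keeps its initial occupation, which we call its *color*. Let $P$ be the law with independent fair initial colors. Write $\pi_Q$ for the probability of charge $Q$, so that $P_Q=P(\cdot|Q)$.

### A. Bundles and tags

Fix an integer $k$ and a large multiple $m$ of $2k$. Set

$$h=m^3,\qquad a=\left\lceil\sqrt{h\log m/5}\right\rceil,\qquad n=\lfloor L/(5a)\rfloor,\qquad J=\lceil2t/h\rceil .$$

Extend the evolution to $J$ slabs of $h$ layers each. Let $I_i$ be the interval of $m$ sites starting at $L/2+ia$.

The coarse lattice has vertices $(i,j)$ with $i+j$ even, $|i|\le n$ and $0\le j\le J+1$. Its edges run from $(i,j)$ to $(i\pm1,j+1)$. We identify it with part of $\mathbb Z^2$ through $(i,j)=(x_1+x_2,x_1-x_2)$. Vertices in row 0 are *sources*, and those in rows $1,\dots,J$ are *inner*. Divide $I_i$ into $2k$ equal *ports*, and assign $k$ of them to each edge entering $(i,j)$.

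The *bundle* of an inner vertex $(i,j)$ consists of the wires in $I_i$ at the start of slab $j$, followed to the end of that slab. The bundle of a source consists of the wires initially in the ports of its outgoing edges, and its slab has zero duration.

Consider an outgoing port of $v$ at the end of its slab. For each color, choose uniformly one *candidate* among the wires of the bundle that have this color and lie in this port, if there are any. Let $\omega$ comprise these choices, the initial colors, coins, marks and measurement positions, and independent uniform variables $U_v\in[0,1]$.

Independently of $\omega$, draw independent uniform integers $\xi_e\in\{0,\dots,k\}$ on the edges. The $l$th port of $e$ requests color 1 if $l\le\xi_e$ and color 0 otherwise. The candidate of the requested color becomes the *tag* of that port.

We write $\xi_v$ for the values on edges touching $v$, and similarly for sets of vertices. Let $D$ be the divergence of $\xi$ at the inner vertices. The *flux* $f$ is the sum of $\xi_e$ over edges leaving sources.

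### B. The information given to Eve

Let $\Gamma$ contain all marks and measurement positions, the initial colors outside source bundles, and all coins except those of hidden gates acting within one bundle. The omitted coins do not change the set of sites occupied by any bundle. Given $\Gamma$, they are therefore independent and fair.

The *output* $o_v$ lists the final positions of the tags chosen by $v$, the colors at the other final positions of its bundle, and the measurement outcomes on the bundle.

All incoming tags lie in bundles. By induction over slabs, $\Gamma$ and the earlier outputs determine every untagged color at the start of a slab, while $\xi$ determines the tagged colors. Hence

$$P(\Gamma,o,\xi)=P(\Gamma)P(\xi)\prod_vK_v(o_v|\xi_v),$$

where the kernel $K_v$ also depends on $\Gamma$ and on earlier outputs.

Let $K_v^{\min}(o)$ be the minimum of $K_v(o|\xi'_v)$ over all $\xi_v'$ with the same divergence as $\xi_v$. At a source, minimize over all $\xi'_v$. In the manner of Edwards and Sokal [19], define

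$$R=\{v:\ U_v>K_v^{\min}(o_v)/K_v(o_v|\xi_v)\}.$$

We give Eve the transcript $\mathcal T=(\Gamma,o,Z)$, where $Z=(R,D,\xi_R)$. It determines her original record.

A vertex outside $R$ contributes the factor $K_v^{\min}$, and a vertex in $R$ contributes $K_v-K_v^{\min}$. Both are determined by $\mathcal T$. Thus

$$P(\mathcal T,\xi)=W(\mathcal T)\,\mathbf 1[\xi\in\mathcal C_Z],\tag{S1}$$

where $\mathcal C_Z$ is the set of configurations with the given $D$ and $\xi_R$.

Moreover, $Q-f$ is determined by $\mathcal T$. The only unknown initial colors are those of tags, and an edge with all its tags carries $\xi_e$ tagged particles. A source with a missing tag has $K_v^{\min}=0$, so its values of $\xi$ are revealed.

The set $R$ is correlated with $\xi$. However, given $\omega$, whether $v\in R$ depends only on $\xi_v$. Define

$$B=\{v:\ v\in R\text{ for some value of }\xi_v\}.$$

Then $B\supset R$ depends only on $\omega$, and **$Z$ is a function of $(\omega,D,\xi_B)$**.

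The theorem follows from two propositions, proved in Secs. III–V.

**Proposition 1.** *For every $k$ and $\epsilon>0$ there are $m_0$ and $c_0>0$ such that $B$ is $\epsilon$-sparse under $P$ whenever $m\ge m_0$, $pm^4\le c_0$ and $L$ is large.*

For a fixed vertex set $B$, write $\mathcal A_B=\mathcal A(f|D,\xi_B)$.

**Proposition 2.** *There are absolute constants $k$ and $\epsilon_*>0$ with the following property. If $B$ is $\epsilon_*$-sparse and $n\to\infty$ with $J/n\to\beta\in(0,\infty)$, then*

$$\mathcal A_B\ge e^{-\beta/10}-o(1)-\Delta(B).$$

*Here $o(1)$ is deterministic, $\Delta\ge0$, and $\mathbb E\Delta=O(n^{-4/3})$.*

## II. Proof of the theorem

Take $k,\epsilon_*$ from Proposition 2 and the corresponding $m_0,c_0$ from Proposition 1. Let $m$ be the largest multiple of $2k$ with $pm^4\le c_0$. For small $p$ we have $m\ge m_0$ and

$$\frac{\beta}{10\tau}=\frac ah\le Cp^{3/8}\sqrt{\log(1/p)}\le p^{1/3}.$$

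Let $N_Z(l)$ count the elements of $\mathcal C_Z$ with flux $l$, and put $\lambda=N_Z(f-1)/N_Z(f)$. By (S1), under $P_Q$,

$$\frac{P_{Q-1}(\mathcal T)}{P_Q(\mathcal T)}=\frac{\pi_Q}{\pi_{Q-1}}\,\lambda .$$

Since $\pi_{Q_0}\ge\pi_{Q_1}$, it follows that

$$F\ge\mathbb E_{Q_0}\sqrt\lambda,\qquad \mathbb E_Q\lambda\le\pi_{Q-1}/\pi_Q.\tag{S2}$$

We first use a softened charge constraint, $\tilde P\propto e^{-\delta|Q-L/2|}P$ with $\delta=L^{-1/4}$. Its density relative to $P$ is at most $1/\pi_{Q_0}\le C\sqrt L$. Under $\tilde P$, the variables $\omega$ and $\xi$ remain independent.

Summing (S1), with this extra weight, over transcripts with a given $Z$ yields

$$\tilde P(f=l|Z)=N_Z(l)\,u_Z(l),\qquad u_Z(l-1)\le e^{\delta}u_Z(l).$$

Evaluating $\mathcal A$ under $\tilde P$, we obtain

$$e^{\delta/2}\,\tilde{\mathbb E}\sqrt\lambda\ \ge\ \mathcal A(f|Z)\ \ge\ \mathcal A(f|\omega,D,\xi_B)=\tilde{\mathbb E}\mathcal A_B\ \ge\ e^{-p^{1/3}\tau}-o(1).\tag{S3}$$

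The last step uses $\tilde{\mathbb E}\Delta=O(\sqrt L\,n^{-4/3})\to0$.

It remains to pass from $\tilde P$ to $P_{Q_0}$. The variable $\lambda$ depends on initial colors only through wires that enter some bundle. With probability $1-o(1)$, all such wires start in $[L/8,7L/8]$, because each performs a random walk of $O(L)$ steps.

Under $\tilde P$ we have $|Q-L/2|\le L^{1/3}$ with probability $1-o(1)$. For these $Q$, the particle number in $[L/8,7L/8]$ is hypergeometric. Its variance is of order $L$, and its mean differs from that under $P_{Q_0}$ by $O(L^{1/3})$. By the local limit theorem, the two laws are within $o(1)$ in total variation. Given this number, the configuration in the interval is uniform.

The laws of $\lambda$ under $\tilde P$ and $P_{Q_0}$ are therefore within $o(1)$. By (S2), $\tilde{\mathbb E}\lambda\le e^\delta$, so Cauchy–Schwarz gives $\mathbb E_{Q_0}\sqrt\lambda\ge\tilde{\mathbb E}\sqrt\lambda-o(1)$. Equations (S2) and (S3) now give (3). ∎

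Taking $\delta=0$ in (S3) gives $\mathcal A(Q|\text{record})\ge\mathbb E\sqrt\lambda\ge e^{-p^{1/3}\tau}-o(1)$ under $P$. This is the statement about the posterior made in the Discussion.

## III. Sparseness of the revealed set

We prove Proposition 1. In this section constants may depend on $k$.

### A. Random-walk estimates

The centers of the gates visited by a wire form a simple random walk, reflected at the ends of the chain. Since $e^{-a^2/2h}\asymp m^{-1/10}$, the local limit theorem gives, for any wire of an inner bundle,

$$P(\text{it ends in a given outgoing port})\ge c\,\frac m{\sqrt h}\,m^{-1/10}=c\,m^{-3/5}.\tag{S4}$$

A bundle *strays* if one of its wires moves farther than $4a$ during the slab. By the maximal Azuma inequality, this has probability at most $Cm\cdot m^{-8/5}$.

For two wires of one bundle,

$$P(\text{they share no hidden gate, and the first ends in a given port})\le C/m.\tag{S5}$$

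To see this, note that half the difference of their gate positions is a lazy simple random walk away from zero. It hits zero within $h/4$ layers, except with probability $Cm/\sqrt h$. The next $\lceil\log_2h\rceil$ meetings occur within $h/4$ further layers, except with probability $C(\log h)^{3/2}/\sqrt h$. All these meetings are exposed with probability at most $1/h$. So the first half of the slab has no hidden meeting with probability at most $Cm^{-1/2}$. Given that half, the probability of ending in the port is at most $Cm^{-1/2}$.

Finally, let $M$ count the wires from a fixed initial set that end in a given port. Then

$${\rm Var}\,M\le\mathbb EM,\tag{S6}$$

because the occupation variables of these wires have nonpositive covariances. This holds initially and is preserved by each fair swap. Covariances with a third site are averaged. For the swapped pair, the mean of the product is unchanged and the product of the means cannot decrease.

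### B. One vertex

An inner vertex is *balanced* if its bundle has between $m/4$ and $3m/4$ particles. It is *ready* if, in addition, every incoming port has candidates of both colors. Sources count as balanced and ready.

We claim that, given $\omega$ before its slab, a ready vertex satisfies

$$P(v\in B\mid\text{past})\le C(m^{-1/5}+pm^4).\tag{S7}$$

By a union bound we may fix $\xi_v$, and with it the positions of the incoming tags. The probability that $v\in R$ is then at most the sum, over the competing $\xi'_v$, of the total variation distances between the laws of $(\Gamma,o_v)$ for $\xi_v$ and $\xi_v'$. A measurement hits the bundle with probability at most $pmh=pm^4$, so at this cost we may omit the outcomes.

At an inner vertex, any two assignments with equal divergence are joined by a bounded number of elementary moves. A move raises one incoming and one outgoing value by 1, or reverses this. (Two such moves transfer a unit between two inputs or two outputs.) A move changes the color of one incoming tag $x$, together with the color requested by one outgoing port $\Pi$. Before and after the move, $\Pi$ requests the color of $x$.

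Let $\nu$ be the law of $(\Gamma,o_v)$ obtained by conditioning $x$ to end in $\Pi$ and making it the tag of $\Pi$. This law does not depend on the color of $x$. It suffices to show that the true law is within $Cm^{-1/5}$ of $\nu$ for either color.

Let $Y$ be the set of bundle wires with the color of $x$, so $|Y|\ge m/5$. Let $M$ of them end in $\Pi$. By (S4), $\mathbb EM\ge c|Y|m^{-3/5}$. For $y\in Y$, let $\nu_y$ be the unnormalized law on the event that $y$ ends in $\Pi$, with $y$ as the tag.

The true law gives each eligible tag the weight $1/M$. Replacing this weight by $1/\mathbb EM$ gives the probability measure $\bar\nu=\sum_y\nu_y/\mathbb EM$. By (S6), the $\ell^1$ error is at most

$$\mathbb E\,|1-M/\mathbb EM|\le(\mathbb EM)^{-1/2}\le Cm^{-1/5}.$$

Now flip the coin at the first hidden gate shared by $x$ and $y$. This measure-preserving involution exchanges their endpoints. It preserves $\Gamma$ and all final colors. By (S5), $\|\nu_y-\nu_x\|_1\le C/m$, and therefore

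$$\Big\|\bar\nu-\frac{|Y|}{\mathbb EM}\,\nu_x\Big\|_1\le Cm^{-2/5}.$$

Normalizing the second measure gives $\nu$ and at most doubles the error. This proves (S7) for inner vertices.

At a source, apply the same replacement of $1/M$ in each port, with $M$ now binomial. At a cost $Cm^{-1/2}$, it gives a uniformly placed tag and independent fair colors elsewhere, whichever color was requested. So (S7) holds there too.

Chebyshev's inequality also shows that, for a balanced vertex, some outgoing port lacks a color with probability at most $Cm^{-2/5}$.

### C. Density fluctuations

We show that the set $\mathcal D$ of unbalanced vertices is $2e^{-cm}$-sparse. Fix a thin set $S$ of inner vertices and a sign for each. The signed sum of their particle excesses has the form

$$\Sigma=\sum_l\langle b_l,q_l-\tfrac12\rangle .$$

Here $q_l$ is the configuration after $l$ layers, and $b_l$ is a signed sum of indicators of the intervals whose bundles start then.

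Let $T_l$ be the orthogonal projection that averages over each gate of layer $l$, and set $V_l=b_l+T_{l+1}V_{l+1}$. Then

$$\Sigma=\langle V_0,q_0-\tfrac12\rangle+\sum_{l\ge1}\langle V_l,q_l-T_lq_{l-1}\rangle .$$

This is a sum of martingale differences. An initial site contributes at most $|V_0(x)|/2$ in modulus, and a gate at most $|V_l(x)-V_l(x+1)|/2$. The squares of these bounds sum to at most

$$\tfrac12\sum_{l\ge0}\left(\|V_l\|^2-\|V_l-b_l\|^2\right)\le\sum_l\langle b_l,V_l\rangle .$$

The right side is at most $m|S|$ plus the expected number of wires shared by pairs of bundles in $S$.

Consider $v,v'$ separated by $\Delta i$ columns and $\Delta j\ge1$ rows. A wire of $v$ belongs to $v'$ with probability at most $Cm/\sqrt{h\Delta j}$. If $|\Delta i|>\Delta j$, Chebyshev's inequality also bounds this probability by $Ch\Delta j/(a\Delta i)^2\le C/|\Delta i|$. In either case it is at most $C|v-v'|^{-1/2}$. Thinness then gives $\sum_l\langle b_l,V_l\rangle\le Cm|S|$.

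If $S\subset\mathcal D$, then $\Sigma\ge m|S|/4$ for one of the $2^{|S|}$ choices of signs. Azuma's inequality proves the claim.

### D. Many vertices

Let $\mathcal M$ be the set of balanced vertices that stray or have an outgoing port lacking a color. Let $\mathcal E$ be the set of ready vertices that stray or lie in $B$.

Given the earlier slabs, membership in either set depends only on the vertex's auxiliary variables and on randomness within $5a$ of its interval. These events are thus conditionally independent for vertices of a thin set in the same row. Conditioning row by row shows that $\mathcal M$ and $\mathcal E$ are $C(m^{-1/5}+pm^4)$-sparse.

Every vertex of $B$ lies in $\mathcal E\cup\mathcal D$ or has a predecessor in $\mathcal D\cup\mathcal M$. So $B$ is covered by six translates of these sets, and the union rule proves Proposition 1. ∎

## IV. A multiscale decoder

Let $\nabla$ map site functions on $\mathbb Z^2$ to their differences along edges, and let $\nabla^*$ be its adjoint. Write $[\cdot]$ for the nearest integer, with ties rounded toward zero. A field $\eta$ is *$\sigma$-sub-Gaussian* if $\mathbb Ee^{\langle u,\eta\rangle}\le e^{\sigma^2\|u\|^2/2}$ for all $u$. By Hölder's inequality, these parameters add under sums, even of dependent fields.

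Let $\theta$ be a random edge field with $|\theta_e|\le1/2$, supported on a fixed finite set. Assume that its entries are independent and symmetric given $B$. The decoder sees only

$$\phi_0=\nabla^*\theta-[\nabla^*\theta].$$

### A. The decoding step

Define scales by $r_{s+1}=\lfloor r_s^{3/2}\rfloor$, $\ell_0=1$ and $\ell_{s+1}=r_s^4\ell_s$. For large $r_0$, induction gives $\ell_s\le r_s^9$. At level $s$, abbreviate $r=r_s$ and $b=r^4$.

Let $\mathcal I$ be bilinear interpolation from the lattice of spacing $b$. Then $\nabla\mathcal I=A^*\nabla$ for an operator $A^*$ on edge fields. It extends a coarse field constantly along each edge, interpolates it linearly in the transverse direction, and divides by $b$. Its entries are at most $1/b$, and Jensen's inequality gives

$$\|A^*u\|^2\le b^{-2}\cdot b\cdot b\,\|u\|^2=\|u\|^2.\tag{S8}$$

To detect vortices we use the standard logarithmic profile [11]. Let $g(x)=1$ for $|x|\le r$, let $g(x)=0$ for $|x|\ge r^2$, and let $g(x)=2-\log|x|/\log r$ in between. It satisfies $|\nabla g|\le1/r$ and $\|\nabla g\|^2\le C/\log r$. Put $g_x=g(\cdot-x)$.

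The decoder performs three operations.

1. Wherever $|\phi_s(x)|>\sqrt r$, subtract $[\phi_s(x)]$. Call the result $\tilde\phi$.
2. Compute $q(x)=[\langle g_x,\tilde\phi\rangle]$. Subtract $q(x)$ at $x$ whenever $x$ is the lexicographically first maximizer of $|q|$ within distance $2r^2$ of $x$.
3. With $c_s$ the total integer field subtracted, set $\phi_{s+1}=\mathcal I^*(\phi_s-c_s)$.

**Lemma.** *There are absolute constants $\sigma\le1/20$ and $r_0$ with the following property. Suppose that the set $X_0$ of endpoints of edges with $|\theta_e|>\sigma/2$ is $r_0^{-100}$-sparse. Then at each level there are an edge field $\eta_s$ and a site set $X_s$ such that:*

(a) *$\phi_s$ and $\eta_s$ are odd in $\theta$, and $X_s$ is even. At $z$ they depend only on $\theta$ within $4\ell_s$ of $\ell_sz$, and they vanish if $\theta$ vanishes there.*

(b) *$\rho_s=\phi_s-\nabla^*\eta_s$ is supported on $X_s$ and has an integer sum on each nearest-neighbor component of $X_s$.*

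(c) *Given $B$, the field $\eta_s$ is $\sigma$-sub-Gaussian.*

(d) *$X_s$ is $r_s^{-100}$-sparse.*

### B. Proof of (a)–(c)

At level 0, take $\eta_0=\theta\,\mathbf 1[|\theta|\le\sigma/2]$. It is $\sigma/2$-sub-Gaussian. Off $X_0$ we have $|\nabla^*\theta|\le2\sigma<1/2$, so $\rho_0=0$ there. Property (b) follows because $\rho_0$ equals $\nabla^*(\theta-\eta_0)$ plus an integer field.

For the induction step, put $w=\rho_s-c_s$. Let $Y$ consist of $X_s$ and the sites changed in operations 1 and 2. A *packet* is a subset of $Y$ that has diameter at most $2r^2$, lies farther than $b$ from the rest of $Y$, and satisfies $\sum w=0$ and $\sum|w|\le r$.

Within each packet, route the values of $w$ to its lexicographically first site along fixed shortest paths. This represents $w$ on the packet as $\nabla^*$ of a flow with $\ell^1$ norm at most $4r^3$. Let $\zeta$ be the sum of these flows, and let $Y^\circ$ be $Y$ with all packets removed.

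Define $\eta_{s+1}=A\eta_s+A\zeta$. Let $X_{s+1}$ consist of the corners $\lfloor x/b\rfloor+\{0,1\}^2$ for all $x\in Y^\circ$. Then

$$\rho_{s+1}=\mathcal I^*(w\mathbf 1_{Y^\circ}).$$

The map $\mathcal I^*$ preserves sums and sends each component of $Y^\circ$ into one component of $X_{s+1}$. This proves (b). All the rules respect $\theta\to-\theta$ and have range at most $3b$. Since $3\ell_{s+1}+4\ell_s\le4\ell_{s+1}$, property (a) follows.

Only a bounded number of packets affect any coarse edge, so $|A\zeta|\le C/r$. Given $B$, the entries of $A\zeta$ are symmetric, and by locality they split into a bounded number of classes of independent variables. Thus $A\zeta$ is $(C/r)$-sub-Gaussian. By (S8), applying $A$ does not increase the parameter of $\eta_s$. At every level the parameter is therefore at most

$$\sigma/2+C\sum_sr_s^{-1}\le\sigma$$

for large $r_0$. This proves (c).

### C. Proof of (d)

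Call a coarse site $z$ *quiet* if the box of radius $3b$ about $bz$ satisfies both of the following:

(i) The part of $X_s$ in the box has diameter less than 64.

(ii) $|\eta_s|\le\sqrt r/4$ on all edges touching the box, and $|\langle\nabla g_x,\eta_s\rangle|\le1/8$ for all $x$ in the box.

We first show that a quiet site is not in $X_{s+1}$. By (ii), operation 1 acts in the box only on $X_s$. If $X_s$ has no point within $b+r^2$ of $bz$, then $q=0$ and $Y$ is empty within distance $b$, and we are done.

Otherwise, let $x_0$ be such a point. In the box, $\tilde\rho=\tilde\phi-\nabla^*\eta_s$ is supported within 64 of $x_0$ and bounded by $2\sqrt r$. By (b), its sum $N$ is an integer. For $x$ within $3b-r^2$ of $bz$,

$$|\langle g_x,\tilde\phi\rangle-Ng(x_0-x)|\le\tfrac18+C/\sqrt r\le\tfrac14 .$$

So $q(x)$ lies between 0 and $N$, equals $N$ at $x_0$, and vanishes for $|x-x_0|\ge r^2$. Within $3b-3r^2$ of $bz$, operation 2 therefore subtracts exactly $N$, at one site within $r^2$ of $x_0$. The part of $Y$ in this region is a packet, which proves the claim.

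Now let $S$ be a thin set of coarse sites. We bound the probability that they all fail in the same way.

If all violate (i), choose in each box two points of $X_s$ at distance at least 64. The chosen points form a thin set. For each of them, its partner contributes at most $1/8$ to the defining sum, and the others contribute at most $2(b/2)^{-1/2}/4\le1/8$. The probability of this case is thus at most

$$\big((7b)^4r^{-200}\big)^{|S|}\le r^{-183|S|}.$$

If all violate (ii), each box has a vector $u_z$ with $\langle u_z,\eta_s\rangle>1$, of the form $\pm4r^{-1/2}\mathbf 1_e$ or $\pm8\nabla g_x$. There are at most $r^9$ choices per box. The vectors have disjoint supports, and $\|u_z\|^2\le C_1/\log r$ with $C_1$ absolute. Applying (c) to $\sum_zu_z$ bounds the probability by

$$\big(r^{9-1/(2C_1\sigma^2)}\big)^{|S|}\le r^{-2000|S|},$$

once $\sigma$ is fixed small enough.

If $S\subset X_{s+1}$, then at least nine tenths of its sites violate (i), or at least one tenth violate (ii). Subsets of thin sets are thin, so

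$$P(S\subset X_{s+1})\le2^{|S|}\big(r^{-164|S|}+r^{-200|S|}\big)\le r^{-150|S|}\le r_{s+1}^{-100|S|}.$$

This completes the induction. ∎

## V. From phase estimation to flux uncertainty

We prove Proposition 2.

### A. Complementarity

Fix $B$ and $\xi_B$. Let $\psi$ be the square root of the conditional law of $\xi$, viewed as a unit vector in $\ell^2$ over all integer edge fields. Let $\theta$ have density

$$\Big|\sum_\xi\psi(\xi)e^{2\pi i\langle\xi,\theta\rangle}\Big|^2,\qquad |\theta_e|\le\tfrac12 .$$

Its entries are independent and symmetric, and their law does not depend on $\xi_B$. They are uniform on edges touching $B$. On the other edges $\mathbb E(1-\cos2\pi\theta_e)=1/(k+1)$, so

$$P(|\theta_e|>\sigma/2)\le\frac1{2\sigma^2(k+1)}.\tag{S9}$$

Let $\Lambda$ be the group of integer edge fields with $D=0$ and $f=0$. Let $\chi$ be an integer field with $D=0$ and $f=1$. For any function $\Theta$ of the phases $\langle\mu,\theta\rangle$ modulo 1, with $\mu\in\Lambda$, we have

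$$\mathcal A_B\ge\mathbb E\big[\cos2\pi(\langle\chi,\theta\rangle-\Theta)\,\big|\,B\big].\tag{S10}$$

To prove this, let $\mathsf S$ be translation by $\chi$, and let $\mathsf V$ be the unitary Fourier multiplier $e^{2\pi i\Theta}$. The convolution kernel of $\mathsf V$ is supported on $\Lambda$. Hence $\mathsf V$ commutes with the projections $\mathsf P_{D,f}$ onto fixed divergence and flux, and

$$|\langle\mathsf V\psi,\mathsf S\psi\rangle|\le\sum_{D,f}\|\mathsf P_{D,f}\psi\|\,\|\mathsf P_{D,f-1}\psi\| .$$

Parseval's identity and averaging over $\xi_B$ give (S10).

### B. The estimator

The faces of the coarse lattice are the points $(i,j)$ with $i+j$ odd. They form another copy of $\mathbb Z^2$. Regard $\theta$ as a field on its edges, oriented toward increasing $i$, and extend it by zero.

For a face $x$ with $|i|<n$, the field $\nabla\mathbf 1_x$, restricted to existing edges, lies in $\Lambda$. So $\phi_0(x)$ is almost surely a function of the allowed phases. We take $\chi=\nabla H$ with $H=\mathbf 1[i>0]$, which is a unit flow along a zigzag path.

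The set $X_0$ is covered by four translates of $B$ and by a set that is $2/(\sigma^2(k+1))$-sparse, by (S9). Choosing $k$ large and $\epsilon_*$ small ensures the hypothesis of the Lemma.

Stop at the first level $K$ with $r_K\ge n^{1/30}$. Then $\ell:=\ell_K\le n^{9/20}$. By (a) and (d),

$$P(X_K\ne\emptyset)=O(n^2r_K^{-100})=O(n^{-4/3}).$$

On the level-$K$ lattice, let $G_K$ be $\frac12+i/n$ clipped to $[0,1]$, where $i$ is the original column coordinate. Interpolate down by $G_s=\mathcal IG_{s+1}$. Operation 3 gives

$$\langle G_K,\phi_K\rangle=\langle G_0,\phi_0\rangle-\sum_{s<K}\langle G_s,c_s\rangle .$$

Define

$$\Theta=\sum_{s<K}\langle G_s,c_s\rangle-\langle G_0-H,\phi_0\rangle\pmod1 .$$

Outside $|i|\le n/2+O(\ell)$, each $G_s$ is 0 or 1, and $G_0=H$. Since the $c_s$ are integer and local, $\Theta$ depends only on $\phi_0$ at faces with $|i|<n$. It is therefore allowed in (S10). Finally, $\langle H,\phi_0\rangle\equiv\langle\chi,\theta\rangle$ modulo 1, so

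$$\langle\chi,\theta\rangle-\Theta\equiv\langle G_K,\phi_K\rangle\pmod 1 .$$

When $X_K$ is empty, the right side equals $\Xi=\langle\nabla G_K,\eta_K\rangle$.

### C. The error

There are at most $(1+o(1))nJ/\ell^2$ edges contributing to $\Xi$, each with $|\nabla G_K|\le\ell/n$. Divide the rows into $M$ equal bands, and remove the terms within $20\ell$ rows of a cut. By (c), the removed part has conditional variance $O(M\ell/n)\to0$.

Given $B$, the remaining band sums are independent and symmetric, by (a). By (c), each has variance at most $\sigma^2\beta/M+o(1)$. Using $\cos x\ge1-x^2/2$, we find for large fixed $M$, uniformly in $B$,

$$\mathbb E[\cos2\pi\Xi\mid B]\ge\left(1-\frac{2\pi^2\sigma^2\beta}M\right)^M-o(1).$$

Let $M\to\infty$, and note that $2\pi^2\sigma^2\le1/10$. Equation (S10) then proves Proposition 2, with $\Delta(B)=2P(X_K\ne\emptyset\mid B)$. ∎
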